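\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The pseudoindex of Fano manifolds:\\ smooth morphisms and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pseudoindex of the base of a smooth fibration of a complex Fano manifold is at least that of the total space, and that equality forces the fibration to be a product over every rational curve of minimal degree.\\
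We then consider whether the pseudoindex is constant in a smooth family. Here our answer is partial. We show that an unsplit family of rational curves of positive anticanonical degree survives every small deformation of the manifold, even if all its members are obstructed, under a condition on the splitting of the tangent bundle. It is enough, for instance, that no summand has degree less than $-2$.
\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification}: Primary 14J45; Secondary 14D15, 14E30.\\
{\it Key words and phrases}: Fano manifolds, pseudoindex, rational curves}

\section{Introduction}

Since the work of Mori, Fano manifolds have been studied through their rational curves of small degree. The simplest invariant attached to these curves is the \emph{pseudoindex}
$$\iota_X=\min\{-K_X\cdot C\ |\ C\subset X \text{ is a rational curve}\}.$$
It controls the Picard number through the inequality $\rho_X(\iota_X-1)\le \dim X$, conjectured by Bonavero, Casagrande, Debarre and Druel in \cite{BCDD} and proved in the recent preprint \cite{OAI}. Unlike the index, it is not defined in terms of the cohomology of $X$, since one has to know which classes contain curves.\par
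\medskip
This raises two problems about a smooth morphism with Fano fibers, one on the base and one on the fibers.

If the total space $X$ is Fano, then so is the base $Y$, by a theorem of Koll\'ar, Miyaoka and Mori \cite[Corollary 2.9]{KMM}. The first problem is whether $\iota_Y\ge\iota_X$. In \cite{BCDD} this inequality is proved, and the case of equality is described, when the fibers are projective spaces. We settle the problem for arbitrary fibers.

\begin{theorem}\label{main1}
Let $X$ be a Fano manifold and let $\varphi:X\to Y$ be a smooth surjective morphism with connected fibers onto a projective manifold of positive dimension. Then $\iota_Y\ge \iota_X$.\\
If equality holds, then $\varphi$ becomes a product over the normalization of every rational curve of anticanonical degree $\iota_Y$. If moreover any two points of $Y$ are joined by a chain of such curves, then $\varphi$ is the projection of a product $F\times Y$.
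\end{theorem}

The proof is short, and starts from the technique of breaking sections used in \cite{KMM}.\par
\medskip
The second problem is whether all the fibers have the same pseudoindex. Wi\'sniewski proved in \cite{W2,W3} that they have the same cone of curves, and Totaro showed in \cite{To} that this fails for terminal Fano varieties. However, the constancy of the cone only implies that some multiple of the class of a curve remains effective. Kodaira's stability theorem \cite{Kod} does move the curve itself, but it requires the obstruction space to vanish, and curves of minimal degree can have obstruction spaces of any dimension (Example (\ref{exobs})).

Our second result applies to obstructed curves. Neither the Fano condition nor the extremality of the class is needed, and in case (a) the family and its locus may have arbitrary singularities.

\begin{theorem}\label{main2}
Let $\X\to T$ be a smooth projective morphism onto a smooth curve, with connected fibers $X_t$ of dimension $n$, and let $0\in T$. Let $V$ be an unsplit family of rational curves on $X_0$, with $d:=-K_{X_0}\cdot V>0$, whose locus has codimension $c$. Assume that one of the following holds:
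\begin{enumerate}
\item[\rm(a)] on the curves of $V$ through a general point of $\loc(V)$ the bundle $T_{X_0}$ has no summand of degree less than $-a$, where $a\ge 1$ and $c(a-2)\le d-1$;
\item[\rm(b)] $V$ is generically reduced, and $T_{X_0}$ has the same splitting type on all the curves of $V$ through a general point of $\loc(V)$;
\item[\rm(c)] $V$ is smooth and $n\le d+4$.
\end{enumerate}
Then for every $t$ near $0$ there is a morphism $\pu\to X_t$ of class $[V]$.
\end{theorem}

The value $a=2$ is always allowed in (a). The words \emph{reduced} and \emph{smooth} refer to the scheme of morphisms, as explained in Definition (\ref{fam}). Examples (\ref{exzero}) and (\ref{exsplit}) show that the theorem is false if $d=0$ or if $V$ is not unsplit.

\begin{corollary}\label{cor}
In the notation of Theorem (\ref{main2}), suppose that $X_0$ is Fano and that one of its families of rational curves of anticanonical degree $\iota_{X_0}$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}. Then $\iota_{X_t}=\iota_{X_0}$ for every $t$ near $0$.
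\end{corollary}

To prove Theorem (\ref{main2}) we use the finite dimensional reduction of the Cauchy--Riemann equation which is standard in Gromov--Witten theory. The new point is the choice of the obstruction bundle. On the curves through a general point $x$ of the locus, every obstruction is represented by a principal part at $x$. These principal parts form a sum of powers of one negative line bundle, and when $d>0$ the curves through $x$ are numerous enough for its Euler class not to vanish.\par
\medskip
We have not been able to remove the assumptions (a), (b), (c), so the constancy of the pseudoindex is not settled in general. The difficulty is that a few special curves with a very negative summand can make the rank of this bundle too large.

\section{Background material}

We work over the complex numbers.

\subsection{Families of rational curves}

\begin{definition}\label{fam}
Let $X$ be a projective manifold. A \emph{family of rational curves} $V$ is an irreducible component of $\mathrm{RatCurves}^n(X)$, see \cite[II.2.11]{Ko}. It is \emph{unsplit} if it is proper. It carries a universal $\pu$-bundle $U\to V$ and a morphism $U\to X$, whose image is $\loc(V)$ and whose fiber over $x$ will be denoted by $U_x$. For $S\subset X$ we write $\loc(V)_S$ for the union of the curves of $V$ which meet $S$.

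The normalizations $f:\pu\to X$ of the curves of $V$ form an irreducible component $H_V$ of the open subscheme of $\Hom(\pu,X)$ of morphisms which are birational onto their images. We have $\dim U=\dim H_V-2$. We call $V$ \emph{generically reduced} if $\Hom(\pu,X)$ is reduced at the general point of $H_V$, and \emph{smooth} if $\Hom(\pu,X)$ is smooth at every point of $H_V$. The splitting of $T_X$ on a curve of $V$ is the splitting of $f^*T_X$.
\end{definition}

On a Fano manifold there are finitely many families of anticanonical degree $\iota_X$, and they are unsplit.

\begin{proposition}\label{hom}{\rm(\cite[II.1.2, II.1.7]{Ko})}
Let $X$ be a smooth quasi-projective variety and $f:\pu\to X$ a morphism. The tangent space to $\Hom(\pu,X)$ at $f$ is $H^0(f^*T_X)$, and every component through $f$ has dimension at least $\dim X-K_X\cdot f_*\pu$.
\end{proposition}

The next statement comes from \cite[Proof of Lemma 1.4.5]{BSW}; see also \cite[Section 2.3]{OP}.

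\begin{lemma}\label{num}
Let $V$ be an unsplit family and $S\subset X$ a closed subset. The numerical class of a curve in $\loc(V)_S$ has the form $\lambda[C]+\mu[V]$, where $C$ is an effective $1$-cycle on $S$, $\lambda,\mu\in\mathbb Q$ and $\lambda\ge0$. In particular, a line bundle which is nef on $S$ and has degree zero on $V$ is nef on $\loc(V)_S$.
\end{lemma}

\subsection{Curves through a point}

Let $V$ be unsplit and let $W$ be an irreducible component of $U_x$. Pulling back $U\to V$ to $W$ we get a $\pu$-bundle $q:P\to W$, a morphism $f:P\to X$ and a section $\sigma$ of $q$ with $f(\sigma)=x$. Denote by $N$ the normal bundle of $\sigma$, viewed as a line bundle on $W$. We recall the following well known fact.

\begin{lemma}\label{psi}
The class $c_1(N)^k\in H^{2k}(W,\mathbb Q)$ is not zero for $0\le k\le\dim W$.
\end{lemma}

\begin{proof}
Set $p=\dim W$ and $\psi=-c_1(N)$. By Bend and Break \cite[II.5.5]{Ko}, only finitely many curves of $V$ pass through $x$ and a second given point. Hence $f$ is generically finite onto its image.

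Let $A$ be an ample line bundle on $X$ and $m=A\cdot V$. Since $f^*A$ is trivial on $\sigma$, its class is $m(\sigma+q^*\psi)$. From $(\sigma+q^*\psi)\cdot\sigma=0$ we get $0<(f^*A)^{p+1}=m^{p+1}\psi^p$.
\end{proof}

\subsection{Deformations}

Let $\X\to T$ be as in Theorem (\ref{main2}). Over a small disc around $0$ the family is differentiably trivial. We can therefore write $X_t=(X_0,J_t)$ for a smooth family of complex structures $J_t$, and identify the homology groups of the fibers.

\begin{definition}
A family $V$ of rational curves on $X_0$ \emph{persists} if for every $t$ near $0$ there is a morphism $\pu\to X_t$ whose homology class is $[V]$.
\end{definition}

\section{Examples}

In this section $\proj(\E)$ denotes the bundle of one-dimensional subspaces of $\E$.

\begin{example}{\rm(}{\bf Blow-ups of linear spaces}{\rm)}\\
Let $X$ be the blow-up of $\proj^n$ along a linear subspace of codimension $k+1$, with $2\le 2k\le n$. It is a $\proj^{n-k}$-bundle over $Y=\proj^k$, and it is not a product over any line. Here $\iota_X=k$ and $\iota_Y=k+1$. Thus the strict inequality which Theorem (\ref{main1}) gives for such fibrations cannot be improved.

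Some hypothesis on $\varphi$ is necessary in that theorem: the base of a conic bundle on a Fano manifold need not be Fano \cite{W1}.
\end{example}

\begin{example}\label{exobs}{\rm(}{\bf Obstructed curves of minimal degree}{\rm)}\\
Let $a,c\ge1$ and let $X=\proj(\Ol\oplus\Ol(-a)^{\oplus c})$ over $\proj^{ac}$. This is a Fano manifold. The section $\proj(\Ol)$ has normal bundle $\Ol(-a)^{\oplus c}$, and its lines form an unsplit family of anticanonical degree one, with $h^1(f^*T_X)=c(a-1)$. The family satisfies condition (b).
\end{example}

\begin{example}\label{exzero}{\rm(}{\bf Degree zero}{\rm)}\\
Multiplying by $t\in\mathbb C$ the class of the Euler sequence on $\proj^m$ we obtain extensions
$$0\to\Omega_{\proj^m}(1)\to\E_t\to\Ol(1)\to0.$$
Let $X_t=\proj(\E_t)$, so that $X_t\simeq\proj^m\times\proj^m$ for $t\ne0$. The section $\proj(\Ol(1))\subset X_0$ has normal bundle $\Omega_{\proj^m}$. Its lines form a smooth unsplit family $V$, on which $T_{X_0}$ has constant splitting type $(2,1^{m-1},(-1)^{m-1},-2)$. The anticanonical degree is zero and $X_t$ is Fano for $t\neq0$, so $V$ does not persist.
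\end{example}

\begin{example}\label{exsplit}{\rm(}{\bf Families which are not unsplit}{\rm)}\\
With $X_t$ and $V$ as in Example (\ref{exzero}), consider the curves $(f,g):\pu\to X_0\times\pu$, where $f\in H_V$ and $g$ is an isomorphism. They form a family of anticanonical degree two which satisfies (a) and (b). It does not persist in $X_t\times\pu$, as one sees by projecting to $X_t$.
\end{example}

\section{Preliminaries}

The following proposition contains the case of Theorem (\ref{main1}) in which the base is a curve.

\begin{proposition}\label{line}
Let $Z$ be a projective manifold and $g:Z\to\pu$ a surjective morphism with connected fibers, such that $L:=-K_{Z/\pu}$ is $g$-ample. Then either $g$ has a section of negative $L$-degree, or $g$ is the projection of a product $F\times\pu$.
\end{proposition}

\begin{proof}
Let $m=\dim Z-1$; we can assume that $m>0$. The general fiber is Fano, hence rationally connected \cite{Ca,KMM}, so $g$ has a section by \cite{GHS}. Assume that no section has negative $L$-degree, and let $e\ge0$ be the least $L$-degree of a section. Let $M$ be an irreducible component, with its reduced structure, of the scheme of sections of degree $e$. The normal bundle of such a section has rank $m$ and degree $e$, so
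\begin{equation}\label{dimM}
\dim M\ge m+e.
\end{equation}

A limit of sections is the sum of a section and of an effective cycle contained in fibers. Since $L$ is $g$-ample and $e$ is minimal, this cycle is zero for limits of members of $M$. Hence $M$ is proper.

We claim that the evaluation $\nu:M\times\pu\to Z$ is finite. A curve contracted by $\nu$ has the form $B\times\{s\}$. By the rigidity lemma $\nu$ would then contract $B\times\{s'\}$ for every $s'$, so all the points of $B$ would define the same section, which is absurd. By (\ref{dimM}) it follows that $e=0$, that $\dim M=m$ and that $\nu$ is surjective.

As $e=0$, the bundle $\nu^*L$ is the pull-back of a line bundle $A$ on $M$. In particular $L^{m+1}=0$. The trace makes $\Ol_Z$ a direct summand of $\nu_*\Ol_{M\times\pu}$, so $g_*L^{\otimes k}$ is a direct summand of $H^0(M,A^{\otimes k})\otimes\Ol_\pu$. It is therefore a trivial bundle.

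For $k\gg0$ we thus get an embedding $Z\subset\proj^r\times\pu$ over $\pu$, such that $L^{\otimes k}$ is the pull-back of $\Ol_{\proj^r}(1)$. The image $F$ of $Z$ in $\proj^r$ has dimension at most $m$, because $L^{m+1}=0$. The inclusion $Z\subset F\times\pu$ is then an equality.
\end{proof}

\section{Smooth morphisms: the pseudoindex of the base}

This section is devoted to the proof of Theorem (\ref{main1}):

\begin{theorem*}
Let $X$ be a Fano manifold and let $\varphi:X\to Y$ be a smooth surjective morphism with connected fibers onto a projective manifold of positive dimension. Then $\iota_Y\ge \iota_X$.\\
If equality holds, then $\varphi$ becomes a product over the normalization of every rational curve of anticanonical degree $\iota_Y$. If moreover any two points of $Y$ are joined by a chain of such curves, then $\varphi$ is the projection of a product $F\times Y$.
\end{theorem*}

\begin{proof}
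Recall that $Y$ is Fano, and set $L=-K_X+\varphi^*K_Y$. Let $\pu\to C\subset Y$ be the normalization of a rational curve of anticanonical degree $\iota_Y$, and let $Z=X\times_Y\pu$. Then $Z$ is smooth, and $-K_{Z/\pu}$ is the pull-back of $L$, so it is relatively ample. A section of $Z\to\pu$ maps birationally onto a rational curve $\Gamma\subset X$, and
$$\iota_X\le-K_X\cdot\Gamma=\iota_Y+L\cdot\Gamma.$$
By Proposition (\ref{line}), either there is a section with $L\cdot\Gamma<0$, and $\iota_X<\iota_Y$, or $Z$ is a product. In the latter case the constant sections have $L\cdot\Gamma=0$, and $\iota_X\le\iota_Y$. This proves the first two assertions.\par
\medskip
Assume now that $\iota_X=\iota_Y=:\iota$ and that $Y$ is connected by chains of rational curves of degree $\iota$. Let $V^1,\dots,V^k$ be the families of rational curves on $X$ with $-K_X\cdot V^i=\iota$ and $L\cdot V^i=0$. They are unsplit. By the first part of the proof, a curve of degree $\iota$ in $Y$ lifts to a curve of some $V^i$ through any prescribed point above it. Consequently:
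\begin{itemize}
\item[$(*)$] every point of $X$ is joined to every fiber of $\varphi$ by a chain of curves of $V^1,\dots,V^k$.
\end{itemize}

Let $S_0$ be a fiber of $\varphi$ and define $S_{j+1}=S_j\cup\bigcup_i\loc(V^i)_{S_j}$. These are closed subsets whose union is $X$, so one of them equals $X$. Since $L$ is ample on $S_0$, Lemma (\ref{num}) shows by induction that $L$ is nef on $X$. By the base point free theorem a multiple of $L$ defines a morphism $\eta:X\to F$, with connected fibers, onto a normal variety.

The morphism $(\eta,\varphi):X\to F\times Y$ is finite, since $L$ is $\varphi$-ample. It is surjective by $(*)$, since $\eta$ contracts the curves of the families $V^i$. A general fiber $G$ of $\eta$ is therefore a connected manifold, finite and surjective over $Y$, with
$$K_G=K_X|_G\equiv(\varphi^*K_Y)|_G.$$
The ramification divisor of $G\to Y$ is effective and numerically trivial, so $G\to Y$ is \'etale. Fano manifolds are simply connected, hence $G\to Y$ is an isomorphism. Thus $(\eta,\varphi)$ is a finite birational morphism onto a normal variety, that is, an isomorphism.
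\end{proof}

\section{A criterion for persistence}

From now on $\X\to T$ is as in Theorem (\ref{main2}), and we write $X$ for $X_0$.

\subsection{The perturbed Cauchy--Riemann equation}

Let $q:P\to W$ be a $\pu$-bundle over a projective variety and let $f:P\to X$ be a morphism. Denote by $f_w:P_w\to X$ its restrictions to the fibers.

\begin{lemma}\label{euler}
Let $\E$ be a topological complex vector bundle on $W$, and let
$$\alpha_w:\E_w\longrightarrow A^{0,1}(P_w,f_w^*T_X)$$
be linear maps which depend continuously on $w$. Assume that the induced maps $\E_w\to H^1(P_w,f_w^*T_X)$ are all surjective and that the top Chern class of $\E$ is not zero. Then for every $t$ near $0$ there is a holomorphic map $\pu\to X_t$ homotopic to one of the $f_w$.
\end{lemma}

\begin{proof}
We use the analytic set-up of \cite[Chapter 3]{MS}. Fix a K\"ahler metric on $X$ and a continuous family of round metrics on the fibers of $q$. Consider the Banach bundles over $W$ with fibers
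$$\mathcal B_w=W^{1,4}(P_w,f_w^*T_X),\qquad \mathcal C_w=L^4(P_w,\Lambda^{0,1}\otimes f_w^*T_X).$$

For $t$ near $0$ and small $\xi\in\mathcal B_w$ define $\Psi_{w,t}(\xi)\in\mathcal C_w$ as follows. Take the form $\bar\partial_{J_t}(\exp_{f_w}\xi)$, project it to the $J_0$-antilinear forms, and carry it back to $f_w$ by parallel transport. For small $t$ the projection is injective on $J_t$-antilinear forms. By elliptic regularity, $\Psi_{w,t}(\xi)=0$ if and only if $\exp_{f_w}\xi$ is a holomorphic map to $X_t$.

The map $\Psi_{w,t}$ is of class $C^1$, and both $\Psi_{w,t}(\xi)$ and its derivative in $\xi$ are continuous in $(w,t,\xi)$. Moreover $\Psi_{w,0}(0)=0$, and the derivative at this point is the Dolbeault operator of $f_w^*T_X$. By assumption the Fredholm operators
$$\mathcal B_w\oplus\E_w\to\mathcal C_w,\qquad(\xi,e)\mapsto\bar\partial\xi-\alpha_w(e)$$
are surjective. Locally on $W$ they have continuous families of bounded right inverses. A convex combination of right inverses is a right inverse, so a partition of unity gives a continuous family $Q_w$ on the whole of $W$.

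We look for solutions of
\begin{equation}\label{CR}
\Psi_{w,t}(\xi)-\alpha_w(e)=0
\end{equation}
of the form $(\xi,e)=Q_w\zeta$. As a function of $\zeta\in\mathcal C_w$, the left hand side vanishes at $t=0$, $\zeta=0$, and its derivative there is the identity. As $W$ is compact, the contraction principle gives, for all $w$ and all $t$ in a fixed neighborhood of $0$, a unique small solution $\zeta(w,t)$, which is continuous in $w$.

Write $Q_w\zeta(w,t)=(\xi_t(w),e_t(w))$. Then $e_t$ is a continuous section of $\E$. Since the top Chern class of $\E$ is not zero, $e_t$ vanishes at some $w$. At this point (\ref{CR}) says that $\exp_{f_w}\xi_t(w)$ is a holomorphic map to $X_t$.
\end{proof}

\subsection{Obstructions supported at a point}

Let $V$ be an unsplit family on $X$ and let $x\in\loc(V)$. Fix a point $o\in\pu$ and a local coordinate $u$ at $o$, and set $H_x=\{f\in H_V\ |\ f(o)=x\}$.

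By Serre duality the dual of the obstruction space $H^1(f^*T_X)$ is $H^0(f^*\Omega_X\otimes K_\pu)$. If $f\in H_x$, a nonzero element $\theta$ of the latter space has an expansion
$$\theta=(\theta_ku^k+\theta_{k+1}u^{k+1}+\dots)\,du,\qquad 0\ne\theta_k\in T_x^*X.$$
We call $k$ the \emph{order} of $\theta$ and $\theta_k$ its \emph{leading coefficient}. Up to a scalar, $\theta_k$ does not depend on the coordinate or on the trivialization of $\Omega_X$.

\begin{definition}
Let $\Lambda_k\subset T_x^*X$ be the Zariski closure of the cone formed by zero and by the leading coefficients of all the $\theta$ of order $k$, for all $f\in H_x$. We set
$$\delta(x)=\sum_{k\ge0}\dim\Lambda_k.$$
\end{definition}

The sum is finite, since only finitely many splitting types occur in $V$.

\begin{proposition}\label{crit}
If $\delta(x)\le\dim U_x$ for some $x\in\loc(V)$, then $V$ persists.
\end{proposition}

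\begin{proof}
Let $W$ be a component of $U_x$ of maximal dimension, and let $P$, $f$, $\sigma$ and $N$ be as in Lemma (\ref{psi}). For every $k$ choose a general subspace $R_k\subset T_xX$ of dimension $\dim\Lambda_k$. Its annihilator meets the cone $\Lambda_k$ only at the origin. Define
$$\E=\bigoplus_{k\ge0}R_k\otimes N^{\otimes(k+1)}.$$
The top Chern class of $\E$ is a positive multiple of $c_1(N)^{\delta(x)}$, so it is not zero by Lemma (\ref{psi}). It remains to construct the maps $\alpha_w$ of Lemma (\ref{euler}).

The section $\sigma$ corresponds to a line subbundle of a rank two vector bundle on $W$. A continuous complement identifies $P$ with the projective completion of $N$, holomorphically on each fiber and in such a way that $\sigma$ is the zero section. Write $u\in N_w$ for the variable point of $P_w\setminus\{\infty\}$. An element $\tau\in N_w$ then defines a meromorphic function $\tau/u$ on $P_w$.

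Choose a hermitian metric on $N$. By compactness there is $\varepsilon>0$ such that $f$ sends $\{|u|\le\varepsilon\}$ into a coordinate neighborhood of $x$, where we regard the elements of $T_xX$ as constant vector fields. Let $\chi$ be a smooth function of $|u|$, equal to $1$ near $0$ and supported in $\{|u|<\varepsilon\}$. For $v\in R_k$ we set
$$\alpha_w(v\otimes\tau^{\otimes(k+1)})=(\tau/u)^{k+1}\,\bar\partial\chi\otimes v.$$

Let $\theta\in H^0(f_w^*\Omega_X\otimes K_{P_w})$ be nonzero, of order $k$. By the choice of $R_k$ there is $v\in R_k$ with $\langle\theta_k,v\rangle\ne0$. For $\tau\ne0$, Stokes' theorem shows that the Serre pairing of $\theta$ with $\alpha_w(v\otimes\tau^{\otimes(k+1)})$ is
$$\pm2\pi i\,\mathrm{Res}_{u=0}\big((\tau/u)^{k+1}\langle\theta,v\rangle\big),$$
which is a nonzero multiple of $\langle\theta_k,v\rangle$. Hence no nonzero linear form on $H^1(f_w^*T_X)$ vanishes on the image of $\E_w$, and Lemma (\ref{euler}) applies.
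\end{proof}

In Example (\ref{exzero}) we have $\delta(x)=m$ and $\dim U_x=m-1$, so the inequality in Proposition (\ref{crit}) cannot be relaxed.

\subsection{Two estimates}

\begin{lemma}\label{est1}
Let $c$ be the codimension of $E=\loc(V)$ and let $x\in E$ be general. Let $a\geq1$ be such that $f^*T_X$ has no summand of degree less than $-a$, for every $f\in H_x$. Then $\delta(x)\le c(a-1)$.
\end{lemma}

\begin{proof}
The summands of $f^*\Omega_X\otimes K_\pu$ have degree at most $a-2$, so $\Lambda_k=0$ for $k>a-2$. It is therefore enough to show that every $\Lambda_k$ is contained in the conormal space of $E$ at $x$, which has dimension $c$.

Decompose $H_V$ into finitely many smooth locally closed subvarieties, and map them to $E$ by $f\mapsto f(o)$. The general point $x$ is smooth on $E$ and is not in the image of the pieces which do not dominate $E$. By generic smoothness, the other pieces are submersive over $E$ at every point above $x$. Tangent vectors to these pieces are sections of $f^*T_X$. Hence, for \emph{every} $f\in H_x$, each vector of $T_xE$ is the value $s(o)$ of some $s\in H^0(f^*T_X)$.

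If $\theta\in H^0(f^*\Omega_X\otimes K_\pu)$, then $\langle\theta,s\rangle\in H^0(K_\pu)=0$. The term of lowest order of this identity is $\langle\theta_k,s(o)\rangle=0$.
\end{proof}

The second estimate rests on the argument used to prove the Grauert--M\"ulich theorem, see \cite[II.2]{OSS}.

\begin{lemma}\label{est2}
Assume that $V$ satisfies condition {\rm(b)} of Theorem (\ref{main2}) and that $c>0$. Let $-A$ be the sum of the negative degrees in the splitting type of $T_X$ on a general curve of $V$. Then, for a general $x\in\loc(V)$,
$$\dim U_x=A+d-2\qquad\text{and}\qquad\delta(x)\le A-1.$$
\end{lemma}

\begin{proof}
Let $H^\circ\subset H_V$ be the open subset on which $f^*T_X$ has the general splitting type. For general $x$ the set $H_x$ meets $H^\circ$, hence it is contained in $H^\circ$ by assumption. Since $V$ is generically reduced, $h^0(f^*T_X)=\dim H_V$ on $H^\circ$, so $\Hom(\pu,X)$ is smooth along $H^\circ$.

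Denote by $r_j$ the number of summands of $f^*\Omega_X$ of degree at least $j$, and by $a$ the largest degree of a summand. Then $A=r_1+\dots+r_a$. The map $H^\circ\to X$, $f\mapsto f(o)$, has constant rank $n-r_1$. Thus $c=r_1$, and $H_x$ is smooth with tangent spaces $H^0(f^*T_X(-o))$. Moreover $h^1(f^*T_X)=A-c$, so
$$\dim U_x=(n+d+A-c)-2-(n-c)=A+d-2.$$

Let $\ev:H^\circ\times\pu\to X$ be the evaluation. As the splitting type is constant, the summands of degree at least $j$ form a subbundle $F^j\subset\ev^*\Omega_X$ of rank $r_j$. Fix $f\in H^\circ$ and set
$$\mathcal K=\ker\big(H^0(f^*T_X)\otimes\Ol_\pu\to f^*T_X\big).$$
This bundle is a direct sum of copies of $\Ol_\pu(-1)$. Its fiber at $y$ consists of tangent vectors to $H^\circ\times\{y\}$ which are killed by the differential of $\ev$. The sections of $\ev^*\Omega_X$ can be differentiated canonically along such vectors, and this defines a map of vector bundles on $\{f\}\times\pu$,
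\begin{equation}\label{sff}
\mathcal K\otimes F^j\longrightarrow f^*\Omega_X/F^{j-1}.
\end{equation}
The summands of the source have degree at least $j-1$, and those of the target have degree at most $j-2$. Hence (\ref{sff}) is zero.

Consider now the natural map from the total space of $F^j|_{H_x\times\{o\}}$ to $T_x^*X$. The vanishing of (\ref{sff}) means that its differential, at any point above $f$, takes values in the fiber of $F^{j-1}$ at $(f,o)$. So the image of this map has dimension at most $r_{j-1}$.

A section $\theta$ of order $k$ is a section of $f^*\Omega_X\otimes\Ol_\pu(-k-2)$, so it takes values in $F^{k+2}$. It follows that $\dim\Lambda_k\le r_{k+1}$ for $k\le a-2$, while $\Lambda_k=0$ for larger $k$. Therefore
$$\delta(x)\le r_1+\dots+r_{a-1}=A-r_a\le A-1.\qedhere$$
\end{proof}

\section{Smooth morphisms: the pseudoindex of the fibers}

We can now prove Theorem (\ref{main2}), which we restate in the language of the previous sections:

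\begin{theorem*}
An unsplit family $V$ of rational curves on $X_0$, with $d=-K_{X_0}\cdot V>0$, persists if it satisfies one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)}.
\end{theorem*}

\begin{proof}
Let $x\in\loc(V)$ be general. If $c=0$, then $\delta(x)=0$ by Lemma (\ref{est1}), and Proposition (\ref{crit}) applies. We therefore assume that $c>0$.\par
\medskip
{\bf Case 1:} Condition (a) holds.\par
\medskip
We can assume that $T$ is affine, so that every morphism $\pu\to\X$ has image in a fiber. Let $H'$ be an irreducible component of $\Hom(\pu,\X)$ which contains $H_V$. If the map $H'\to T$ is not constant, then it is open. A small neighborhood in $H'$ of a point of $H_V$ then covers a neighborhood of $0$, and $V$ persists.

If $H'\to T$ is constant, then $H_V$ is dense in $H'$. Since $K_\X|_{X_0}=K_{X_0}$, Proposition (\ref{hom}) applied to $\X$ gives $\dim H_V\ge n+1+d$. Hence
$$\dim U_x=\dim H_V-2-(n-c)\ge c+d-1.$$
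By Lemma (\ref{est1}) and by our assumption,
$$\delta(x)\le c(a-1)=c+c(a-2)\le c+d-1,$$
so $V$ persists by Proposition (\ref{crit}).\par
\medskip
{\bf Case 2:} Condition (b) holds.\par
\medskip
Since $d\ge1$, Lemma (\ref{est2}) gives $\delta(x)\le A-1\le A+d-2=\dim U_x$, and we apply Proposition (\ref{crit}).\par
\medskip
{\bf Case 3:} Condition (c) holds.\par
\medskip
As $V$ is smooth, the number $h=h^1(f^*T_{X_0})$ is the same for all $f\in H_V$, and $\dim H_V=n+d+h$. It follows that
$$\dim U_x=c+d+h-2.$$
No summand of $f^*T_{X_0}$ has degree less than $-h-1$, so $\delta(x)\le ch$ by Lemma (\ref{est1}). If $h\le1$ or $c=1$, this implies $\delta(x)\le\dim U_x$, and Proposition (\ref{crit}) applies.

Suppose instead that $c\ge2$ and $h\ge2$. As we saw in the proof of Lemma (\ref{psi}), the curves through $x$ sweep out a subset of $\loc(V)$ of dimension $\dim U_x+1$. Therefore $c+d+h-1\le n-c$, which gives $n\ge d+5$, contrary to (c).
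\end{proof}

\begin{proof}[Proof of Corollary (\ref{cor})]
After shrinking $T$ we can assume that all the fibers are Fano. Rational curves of anticanonical degree at most $k$ in the fibers form a bounded family, and each of their limits has a rational component of degree at most $k$. The set $\{t\ |\ \iota_{X_t}\le k\}$ is therefore closed, and $\iota_{X_t}\ge\iota_{X_0}$ for $t$ near $0$.

The given family is unsplit, because its degree is minimal. By Theorem (\ref{main2}) it persists, and this gives the opposite inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW} M.~C. Beltrametti, A.~J. Sommese and J.~A. Wi\'sniewski, Results on varieties with many lines and their applications to adjunction theory, in \emph{Complex algebraic varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, Sur une conjecture de Mukai, \emph{Comment. Math. Helv.} 78 (2003), 601--626.

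\bibitem{Ca} F. Campana, Connexit\'e rationnelle des vari\'et\'es de Fano, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 539--545.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 57--67.

\bibitem{Kod} K. Kodaira, On stability of compact submanifolds of complex manifolds, \emph{Amer. J. Math.} 85 (1963), 79--94.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rational connectedness and boundedness of Fano manifolds, \emph{J. Differential Geom.} 36 (1992), 765--779.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem{OP} G. Occhetta and V. Paterno, Rationally cubic connected manifolds I: manifolds covered by lines, arXiv preprint, 2010.

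\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem{OAI} OpenAI, The generalized Mukai conjecture, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{To} B. Totaro, Jumping of the nef cone for Fano varieties, \emph{J. Algebraic Geom.} 21 (2012), 375--396.

\bibitem{W1} J.~A. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, \emph{J. Reine Angew. Math.} 417 (1991), 141--157.

\bibitem{W2} J.~A. Wi\'sniewski, On deformation of nef values, \emph{Duke Math. J.} 64 (1991), 325--332.

\bibitem{W3} J.~A. Wi\'sniewski, Rigidity of the Mori cone for Fano manifolds, \emph{Bull. Lond. Math. Soc.} 41 (2009), 779--781.

\end{thebibliography}

\end{document}
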